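\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathfrak H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\bI}{\mathbf I}
\newcommand{\bB}{\mathbf B}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\TV}{d_{\rm TV}}
\newcommand{\Hel}{d_{\rm H}}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title[Joint Gaussian fluctuations for the stochastic heat equation]
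{Joint Gaussian fluctuations of arbitrarily many spatial averages of the
stochastic heat equation with colored noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the nonlinear stochastic heat equation on $\R^d$ with a Gaussian noise
that is white in time and has spatial covariance $|x|^{-\beta}$. For any finite
or countable family of disjoint balls with radii $R_j$, we show that the
\emph{joint} law of the spatial averages is within total variation distance
$C(\sum_jR_j^{-\beta})^{1/2}$ of a Gaussian law. When an explicit skewness
coefficient is nonzero, we prove a matching lower bound and find an exact
equivalent of the distance. In that case $N$ averages at scale $R$ are
asymptotically jointly Gaussian in total variation if and only if
$N=o(R^\beta)$, and the transition at $N\asymp R^\beta$ follows an error
function.
\end{abstract}

\maketitle

\section{Introduction}

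Let $u$ be the mild solution of
\begin{equation}\label{she}
\frac{\partial u}{\partial t}=\frac12\Delta u+\sigma(u)\dot W
\quad\text{on }\R_+\times\R^d,\qquad u(0,\cdot)=1 .
\end{equation}
Here $\sigma$ is Lipschitz, $\sigma(1)\ne0$, and the centered Gaussian noise
$\dot W$ has covariance $\delta_0(t-s)|x-y|^{-\beta}$ with
$0<\beta<\min(d,2)$. Fix $t>0$. Huang, Nualart, Viitasaari and Zheng
\cite[Theorem 1.1]{HNVZ} proved that the integral of $u(t,\cdot)-1$ over one
ball of radius $R$ is within total variation distance $CR^{-\beta/2}$ of the
centered normal law with the same variance. We determine what happens when many
such integrals are observed together.

Fix $K\ge1$, and let $B(x,r)$ denote an open ball. A finite or countable family
of pairwise disjoint Borel sets $A_j$ is called \emph{regular} if
\[
B(x_j,R_j)\subset A_j\subset B(x_j,KR_j)
\]
for some $x_j\in\R^d$ and $R_j>0$. For such a family we put
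\[
\mathbf G=\Big(\int_{A_j}[u(t,x)-1]\,dx\Big)_j,\qquad
\Theta=\sum_jR_j^{-\beta},\qquad R_*=\inf_jR_j,
\]
and we let $\mathbf Z$ be a centered Gaussian family with the covariance of
$\mathbf G$. The Hellinger distance is defined by
$\Hel(\nu,\nu')^2=\int(\sqrt{d\nu}-\sqrt{d\nu'})^2$, so that
$\TV\le\Hel\le\sqrt2$. Our first result is an upper bound.

\begin{theorem}\label{thm1}
There is a constant $C=C(t,d,\beta,\sigma,K)$ such that, for every regular
family,
\[
\TV(\mathbf G,\mathbf Z)\le\Hel(\mathbf G,\mathbf Z)
\le C\Big(\sum_jR_j^{-\beta}\Big)^{1/2}.
\]
\end{theorem}

\begin{remark}
A single ball gives the bound of \cite{HNVZ}, in a stronger distance. The ball
$B(0,R)$ and the dyadic annuli around it form a regular family with $K=8$.
Hence the \emph{whole sequence} of integrals over $B(0,2^nR)$, $n\ge0$, is
still within $CR^{-\beta/2}$ of a Gaussian sequence. No separation between the
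sets is required.
\end{remark}

As in \cite{HNVZ}, we write the averages as Skorohod integrals and use the
Malliavin--Stein approach \cite{NP}. The one-dimensional Stein bound is
replaced by the following auxiliary estimate. Here $\gamma$ is the standard
Gaussian measure on $\R^N$, matrices and tensors carry the Hilbert--Schmidt
norm $|\cdot|$, and $\|\cdot\|_p=(\E|\cdot|^p)^{1/p}$.

\begin{proposition}\label{stein}
Let $Y,Q\in\R^N$ and $M\in\R^{N\times N}$ be square integrable random
variables such that, for all $f\in C_b^\infty(\R^N)$,
\[
\E\big[Y\cdot\nabla f(Y)-\Delta f(Y)\big]
=\E\big[\langle M,\nabla^2f(Y)\rangle+Q\cdot\nabla f(Y)\big].
\]
Then $\Hel(Y,\gamma)\le C(\|M\|_2+\|Q\|_2)$, where $C$ is an absolute constant.
\end{proposition}

Our second result needs some notation. With $D$ the Malliavin derivative, set
\begin{gather*}
\eta(s)=\E[\sigma(u(s,0))],\qquad
\mu(r,s)=\int_{\R^d}\E\big[D_{r,z}\sigma(u(s,0))\big]\,dz,\\
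h=\int_0^t\eta^2(s)\,ds,\qquad
\kappa=\int_0^t\!\!\int_0^s\eta(r)\mu(r,s)\eta(s)\,dr\,ds .
\end{gather*}
We have $h>0$, since $\eta$ is continuous and $\eta(0)=\sigma(1)$. Write
$Uf=|\cdot|^{-\beta}*f$ and $\cE(f,g)=\int f\,Ug$ for the Riesz potential and
energy, and $\cE(f)=\cE(f,f)$. For a finite regular family, let $V$ be the span
of the functions $\one_{A_j}$, with inner product $\cE$. Let $\cT$ be the
symmetric trilinear form on $V$ with
$\cT(\psi,\psi,\psi)=\int\psi\,(U\psi)^2$, and define
\begin{equation}\label{lambda}
\lambda=\sqrt6\,|\kappa|\,h^{-3/2}\,|\cT| .
\end{equation}
The factor $|\kappa|h^{-3/2}$ does not depend on the sets, and the
Hilbert--Schmidt norm $|\cT|$ does not depend on $\sigma$ or $t$.

\begin{theorem}\label{thm2}
\mbox{}
\begin{enumerate}
\item[(i)] For every finite regular family, $c\,\Theta\le|\cT|^2\le C\Theta$,
where $c,C>0$ depend only on $d,\beta,K$.
\item[(ii)] If $\kappa\ne0$, there are $c,R_1>0$ such that every regular family
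with $R_*\ge R_1$ satisfies
\[
\TV(\mathbf G,\mathbf Z)\ge c\min\{1,\sqrt\Theta\}.
\]
\item[(iii)] Consider a sequence of finite regular families with
$R_*\to\infty$ and $R_*^\beta\Theta\to\infty$. If $\Theta$ stays bounded, then
\begin{equation}\label{profile}
\TV(\mathbf G,\mathbf Z)=\erf\big(\lambda/\sqrt8\big)+o(\sqrt\Theta),
\qquad \erf(x)=\frac2{\sqrt\pi}\int_0^xe^{-y^2}dy .
\end{equation}
If $\kappa\neq0$, then $\TV(\mathbf G,\mathbf Z)\sim\erf(\lambda/\sqrt8)$,
whether or not $\Theta$ stays bounded.
\end{enumerate}
\end{theorem}

\begin{remark}
(a) For $N$ sets of the same size $R$, the hypothesis of (iii) says only that
$N,R\to\infty$. Suppose that $\kappa\ne0$ and $R\to\infty$. Wherever the sets
are placed, the distance tends to $0$ if and only if $NR^{-\beta}\to0$, and to
$1$ if and only if $NR^{-\beta}\to\infty$. So if a cube of side $L$ is tiled by
cubes of side $R$, the critical resolution is $R\asymp L^{d/(d+\beta)}$.

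(b) If $\kappa\ne0$, $R_j\to\infty$ and $\Theta=\infty$, then the laws of
$\mathbf G$ and $\mathbf Z$ are mutually singular. This follows from (iii)
applied to finite subfamilies.

(c) We have $\E[D_{r,z}u(s,0)]=p_{s-r}(z)\eta(r)$, where
$p_s(z)=(2\pi s)^{-d/2}e^{-|z|^2/2s}$. For affine $\sigma$ this gives
$\kappa=\sigma'(1)\sigma(1)^3t^2/2$. In particular, for $\sigma(u)=u$ we have
$\lambda=\sqrt{3t/2}\,|\cT|$ for all $t>0$. For $\sigma\in C^1$, the chain rule
and \eqref{Du} below give $\kappa=\sigma'(1)\sigma(1)^3t^2/2+o(t^2)$ as
$t\to0$.

(d) Some hypothesis is needed in (ii), since $u$ is Gaussian for constant
$\sigma$. When $\kappa=0$, \eqref{profile} says that the distance is
$o(\sqrt\Theta)$. We do not determine its order in that case.
\end{remark}

The work \cite{HNVZ} has been followed by total variation bounds for other
covariances \cite{CKNP3} and by convergence of densities \cite{KN}. A matching
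lower bound was recently obtained for a linear equation with a different noise
\cite{WY}. These results concern one average. Joint laws have been treated in
the sense of weak convergence \cite{HNVZ,CKNP2}, in fixed dimension \cite{NS},
and in a distance defined by smooth test functions \cite{VZ}. For vectors of
fixed dimension in Wiener chaos, strong distances are studied in
\cite{NPS,HMP,CCL}. We know of no published total variation bound for a growing
number of spatial averages of \eqref{she}.

The proof of Proposition \ref{stein} starts from the semigroup interpolation of
\cite{NPS,LNP}. The role of the third cumulant in exact rates for one Gaussian
functional goes back to \cite{NP09}. An error function profile also appears in
the transition from Wishart to Gaussian matrices \cite{RR}, where the densities
are explicit. Note that a bound $\|M\|_2\le C$ in Proposition \ref{stein} says
nothing about the critical window: the uniform law on the sphere of radius
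$\sqrt N$ satisfies it with $Q=0$ and is singular. To prove \eqref{profile} we
show that the Stein matrix is asymptotically in the first chaos, convert it
into the gradient of a cubic polynomial, and remove this gradient by a change
of measure.

Section \ref{sec2} contains preliminaries. Theorems \ref{thm1} and \ref{thm2}
are proved in Sections \ref{sec3} and \ref{sec4}, and Proposition \ref{stein}
in Section \ref{sec5}. The constants $c,C>0$ may depend on $t,d,\beta,\sigma,K$
and on the order of a moment, but never on the family.

\section{Preliminaries}\label{sec2}

The noise defines an isonormal process $\{W(g):g\in\HH\}$, where
$\langle g,g'\rangle_\HH=\int_0^\infty\cE(g(s),g'(s))\,ds$. Its filtration is
denoted by $(\mathcal F_s)$. The adjoint $\delta$ of $D$ agrees with the
Dalang--Walsh integral on adapted fields. We refer to \cite{Nualart} for this
fact and for the Clark--Ocone formula
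$F-\E F=\iint\E[D_{r,z}F|\mathcal F_r]\,W(dr,dz)$.

Write $\sigma_s(y)=\sigma(u(s,y))$ and $\bar\sigma_s=\sigma_s-\eta(s)$. For
$s\le t$ and $p\ge2$, it is known that $u(s,y)$ and $\sigma_s(y)$ belong to
$\mathbb D^{1,p}$ and that, for almost all $(r,z)$,
\begin{equation}\label{Du}
\|\sigma_s(y)\|_p\le C,\qquad
\|D_{r,z}\sigma_s(y)\|_p\le C\,\one_{\{r<s\}}\,p_{s-r}(y-z);
\end{equation}
see \cite{Dalang}, \cite[Lemma 2.1]{HNVZ} and \cite{CKNP1}. Moreover, by
\cite[proof of Proposition 3.2]{HNVZ},
\begin{equation}\label{cov}
\big|\E[\bar\sigma_s(y)\bar\sigma_s(z)]\big|\le C\big(1\wedge|y-z|^{-\beta}\big).
\end{equation}

The energy is convex, translation invariant, and increasing on nonnegative
functions. In particular $\cE(p_a*f)\le\cE(f)$. If $\Xi$ is adapted with values
in a Euclidean space, the inequalities of Burkholder and Minkowski give
\begin{equation}\label{bdg}
\Big\|\int_0^t\!\!\int\Xi\,dW\Big\|_p^2
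\le C_p\int_0^t\cE\big(\|\Xi(s,\cdot)\|_p\big)\,ds,
\end{equation}
with $C_p$ independent of the dimension. Together with the Clark--Ocone formula
and \eqref{Du}, this yields
\begin{equation}\label{poinc}
\Big\|\int f(y)\bar\sigma_s(y)\,dy\Big\|_p^2\le C\,\cE(|f|).
\end{equation}

We need three more properties of $\cE$. First,
$2g(y)g(z)\le g(y)^2+g(z)^2$ implies
\begin{equation}\label{schur}
\cE(fg)\le\|Uf\|_\infty\int fg^2\qquad(f\ge0).
\end{equation}
Second, splitting $\cE(f)=c\int|\hat f(\xi)|^2|\xi|^{\beta-d}d\xi$ at
$|\xi|=1/n$ gives
\begin{equation}\label{shift}
\cE\big(f(\cdot+x)-f\big)\le n^{-2}|x|^2\cE(f)+Cn^{d-\beta}\|f\|_{L^2}^2
\qquad(n>0).
\end{equation}
Third, we use the decomposition of Fefferman and de la Llave \cite{FL}. By
scaling,
$|x|^{-\beta}=c_0\int_0^\infty|B(0,\rho)\cap B(x,\rho)|\rho^{-d-\beta-1}d\rho$.
With $f[x,\rho]=\int_{B(x,\rho)}f$, it follows that
\begin{equation}\label{balls}
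\cE(f)=c_0\int_0^\infty\!\!\int f[x,\rho]^2\,\frac{dx\,d\rho}{\rho^{d+\beta+1}} .
\end{equation}
For an interval $I$, put
\[
U_If(y)=c_0\int_I\int_{B(y,\rho)}f[x,\rho]\,\frac{dx\,d\rho}{\rho^{d+\beta+1}},
\qquad U_{<r}=U_{(0,r)},\quad U_{>r}=U_{(r,\infty)} .
\]
Then $U=U_{<r}+U_{>r}$. These two operators are convolutions with nonnegative
kernels, bounded by $|x|^{-\beta}\one_{\{|x|\le2r\}}$ and by
$|x|^{-\beta}\wedge Cr^{-\beta}$ respectively. For $I\subset[r,\infty)$, the
Cauchy--Schwarz inequality and
$|B(y,\rho)\triangle B(y',\rho)|\le C|y-y'|\rho^{d-1}$ give
\begin{equation}\label{far}
|U_If(y)|^2\le Cr^{-\beta}\cE(f),\qquad
|U_If(y)-U_If(y')|^2\le Cr^{-\beta-1}|y-y'|\,\cE(f).
\end{equation}

Let $\mathcal C_R$ be the class of functions with
$\|f\|_\infty\le R^{\beta/2-d}$ and $\|f\|_{L^1}\le|B(0,K)|R^{\beta/2}$. It is
stable under translations and under convolution with $p_a$. Its elements
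satisfy
\begin{equation}\label{class}
\|U|f|\|_\infty\le CR^{-\beta/2},\qquad\cE(|f|)\le C,\qquad
\|f\|_{L^2}^2\le CR^{\beta-d}.
\end{equation}
Let $T_z$ be the unitary operator on $L^2(\Omega)$ induced by translating the
noise by $z\in\R^d$. It commutes with conditioning on $\mathcal F_r$. We have
$\sigma_s(y+z)=T_z\sigma_s(y)$, and we choose versions of the derivatives with
$D_{r,x+z}\sigma_s(y+z)=T_zD_{r,x}\sigma_s(y)$. The next lemma lets us work
without any smoothness of $\sigma$.

\begin{lemma}\label{mix}
For $\zeta\in L^2(\Omega)$, $a\ge0$ and $x\in\R^d$, the quantity
\[
\sup_{f\in\mathcal C_R}\E\,
\cE\Big(z\mapsto(p_a*f)(z+x)\,T_z\zeta-f(z)\,\E\zeta\Big)
\]
is at most $C\|\zeta\|_2^2$ and tends to $0$ as $R\to\infty$.
\end{lemma}

\begin{proof}
The bound follows from \eqref{class}. Put $f_1=(p_a*f)(\cdot+x)\in\mathcal C_R$.
By \eqref{shift}, \eqref{class} and convexity, $\cE(f_1-f)\to0$ uniformly. The
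spatial translates of an element of $\HH$ tend weakly to $0$. Since polynomials
in $W$ are dense in $L^2(\Omega)$, it follows that
$\varrho(z)={\rm Cov}(\zeta,T_z\zeta)\to0$ as $|z|\to\infty$. Finally,
\[
\E\,\cE\big(f_1(T_\cdot\zeta-\E\zeta)\big)
\le C\sup_{|z|>n}|\varrho(z)|+C\|\zeta\|_2^2\,n^{d-\beta}R^{\beta-d}.
\]
Let $R\to\infty$ and then $n\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec3}

Consider a regular family of $N<\infty$ sets, and put
\[
\eps_j=R_j^{-\beta/2},\qquad
\psi_j=R_j^{\beta/2-d}\one_{A_j}\in\mathcal C_{R_j},\qquad
\Lambda=\sup_y\sum_k\eps_kU\psi_k(y).
\]
Let $(\ell_j)$ be the basis of $V^*$ dual to $(\psi_j)$. Multilinear forms on
$V$ carry the Hilbert--Schmidt norm associated with $\cE$. A family
$(a_\alpha)$ in $V^*$ is \emph{Bessel} with constant $C$ if
$\sum_\alpha a_\alpha(\psi)^2\le C\cE(\psi)$ on $V$. By duality, we then have
\begin{equation}\label{bessel}
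\Big|\sum_\alpha a_\alpha\otimes x_\alpha\Big|^2\le C\sum_\alpha|x_\alpha|^2
\end{equation}
for vectors $x_\alpha$ in any Euclidean space. For random $x_\alpha$, the same
holds with $\|\cdot\|_p$, $p\ge2$.

For a family $\omega=(\omega_j)$ of nonnegative functions, define
\[
\nn{\omega}^2=\sup_x\sum_j\cE\big(\psi_j\,\omega_j(\cdot+x)\big).
\]
The functional $\nn{\cdot}$ is increasing and subadditive. By Jensen's
inequality, for $a,b\ge0$,
\begin{equation}\label{jensen}
\nn{p_b*\omega}\le\nn\omega,\qquad
\sum_j\cE\big((p_a*\psi_j)(p_b*\omega_j)\big)\le\nn\omega^2 .
\end{equation}
For the constant functions $\eps_j$, we have $\nn{(\eps_j)}^2\le C\Theta$. For
$0<\tau\le1$, let
\[
q_j^\tau=\Big(\sum_k(U_{<\tau R_j}\psi_k)^2\Big)^{1/2}.
\]
We first record the geometric consequences of regularity.

\begin{lemma}\label{geom}
With constants depending only on $d,\beta,K$:
\begin{enumerate}
\item[(a)] $(\ell_j)$ is Bessel;
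\item[(b)] $\nn{q^\tau}^2\le C\tau^{d-\beta}\Theta$;
\item[(c)] $\Lambda\le C(n^{d-\beta}R_*^{-\beta}+n^{-\beta}\Theta)$ for all
$n>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) In \eqref{balls}, keep only the disjoint regions $x\in B(x_j,R_j/2)$,
$\rho<R_j/2$. For $f=\psi\in V$, the $j$th region contributes
$c\,\ell_j(\psi)^2$.

(b) Since the sets are disjoint, for all $y$ and all $n,r>0$,
\begin{equation}\label{pack}
\sum_{k:R_k\ge r}R_k^{-d}\int_{A_k}\frac{\one_{\{|y-z|\le nR_k\}}}{|y-z|^\beta}\,dz
\le\int\frac{dz}{|z|^\beta\,(r\vee(|z|/n))^d}=Cn^{d-\beta}r^{-\beta}.
\end{equation}
By \eqref{class}, $(q_j^\tau)^2\le C\sum_k\eps_kU_{<\tau R_j}\psi_k$. So
\eqref{schur} bounds $\sum_j\cE(\psi_jq_j^\tau(\cdot+x))$ by
\[
C\sum_{j,k}(R_jR_k)^{-d}\int_{A_j}\int_{A_k}
\frac{\one_{\{|y+x-z|\le2\tau(R_j\vee R_k)\}}}{|y+x-z|^\beta}\,dz\,dy .
\]
For fixed $j$, the terms with $R_k\ge R_j$ sum to at most
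$C\tau^{d-\beta}R_j^{-\beta}$, by \eqref{pack}. For the other terms, exchange
the roles of $j$ and $k$.

(c) Apply \eqref{pack} with $r=R_*$. The remaining part of $\eps_kU\psi_k(y)$,
where $|y-z|>nR_k$, is at most $C(nR_k)^{-\beta}$.
\end{proof}

\noindent\emph{Convention.} Unless stated otherwise, we now fix $\Theta_0\ge1$
and consider finite families with $\Theta\le\Theta_0$ and $R_*\ge1$. Constants
may depend on $\Theta_0$. They depend on $\tau$ only when written $C_\tau$. The
symbol $o(1)$ refers to $R_*\to\infty$ with $\tau$ fixed, uniformly in the
family. By Lemma \ref{geom}(c), $\Lambda\le C$ and $\Lambda=o(1)$.

\medskip
For $\psi\in V$, the mild formulation and the stochastic Fubini theorem give
\[
G(\psi):=\int\psi(x)[u(t,x)-1]\,dx=\delta(v_\psi),\qquad
v_\psi(s,y)=\one_{[0,t]}(s)\,(p_{t-s}*\psi)(y)\,\sigma_s(y).
\]

\begin{lemma}\label{var}
Uniformly in $\psi\in V$, we have $\E[G(\psi)^2]=(h+o(1))\,\cE(\psi)$.
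\end{lemma}

\begin{proof}
By the isometry,
\[
\E[G(\psi)^2]=\int_0^t\eta^2(s)\,\cE(p_{t-s}*\psi)\,ds
+\int_0^t\E\,\cE\big((p_{t-s}*\psi)\bar\sigma_s\big)\,ds .
\]
Lemma \ref{geom}(a) gives $\|\psi\|_{L^2}^2\le CR_*^{\beta-d}\cE(\psi)$. Hence
$\cE(p_{t-s}*\psi-\psi)=o(1)\cE(\psi)$ by \eqref{shift}, and the first integral
is $(h+o(1))\cE(\psi)$.

The form $f\mapsto\E\,\cE(f\bar\sigma_s)$ is convex and translation invariant.
So, with $a_j=|\ell_j(\psi)|$, \eqref{cov} bounds the second integrand by
\[
C\sum_{j,k}a_ja_k\iint\psi_j(y)\psi_k(z)\,|y-z|^{-\beta}
\big(1\wedge|y-z|^{-\beta}\big)\,dy\,dz .
\]
The region $|y-z|>\sqrt{R_jR_k}$ contributes at most
$C\sum a_ja_k\eps_j\eps_k\cE(\psi_j,\psi_k)\le C\Lambda\sum a_j^2$, because the
symmetric matrix in this sum has row sums at most $C\Lambda$. In the remaining
region, $(R_jR_k)^{(\beta-d)/2}\le(R_*\vee|y-z|)^{\beta-d}$. Young's
inequality, applied to $\sum a_jR_j^{-d/2}\one_{A_j}$, bounds its contribution
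by
\[
C\sum_ja_j^2\int(R_*\vee|z|)^{\beta-d}|z|^{-\beta}(1\wedge|z|^{-\beta})\,dz
=o(1)\sum_ja_j^2 .
\]
We conclude with Lemma \ref{geom}(a).
\end{proof}

From now on $R_*\ge R_0$, where $R_0\ge1$ is so large that
$h\cE(\psi)/2\le\E[G(\psi)^2]\le2h\cE(\psi)$. We have to estimate the random
bilinear form
\[
m(\psi,\chi)=\langle DG(\psi),v_\chi\rangle_\HH-\E[G(\psi)G(\chi)] .
\]
For a function $f$ and an adapted field $w$ with values in a Euclidean space,
put
\begin{align*}
\bI_1[f,w]&=\int_0^t\!\!\int\E\Big[\int_r^t\!\!\int(p_{t-s}*f)(y)\,w(s,y)\,
D_{r,z}\sigma_s(y)\,dy\,ds\,\Big|\,\mathcal F_r\Big]W(dr,dz),\\
\bI_2[f,w]&=\int_0^t\!\!\int(p_{t-s}*f)(y)\Big(\int_0^s\!\!\int w(r,z)\,
D_{r,z}\sigma_s(y)\,dz\,dr\Big)W(ds,dy).
\end{align*}
Let $\mathbf w(s,y)\in V^*$ be the form
$\chi\mapsto U(v_\chi(s,\cdot))(y)$, and let
$\bB_i=\sum_j\ell_j\otimes\bI_i[\psi_j,\mathbf w]$. As in \cite{HNVZ},
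\begin{equation}\label{DG}
D_{r,z}G(\psi)=v_\psi(r,z)
+\int_r^t\!\!\int(p_{t-s}*\psi)(y)\,D_{r,z}\sigma_s(y)\,W(ds,dy).
\end{equation}
Pair this identity with $v_\chi$. Applying the Clark--Ocone formula to
$\langle v_\psi,v_\chi\rangle_\HH$, and the stochastic Fubini theorem to the
other term, we get
\begin{equation}\label{mB}
m=\bB_1+\bB_1^{\top}+\bB_2 .
\end{equation}

For any adapted fields $w_j$, with $\omega_j(s)=\|w_j(s,\cdot)\|_{2p}$, we have
\begin{equation}\label{I}
\sum_j\|\bI_i[\psi_j,w_j]\|_p^2\le C\sup_{s\le t}\nn{\omega(s)}^2,\qquad i=1,2 .
\end{equation}
Indeed, by \eqref{Du}, the $L^p$ norms of the two integrands are at most
\[
C\int_r^tp_{s-r}*\big((p_{t-s}*\psi_j)\,\omega_j(s)\big)\,ds
\quad\text{and}\quad
C\,(p_{t-s}*\psi_j)\int_0^sp_{s-r}*\omega_j(r)\,dr ,
\]
and \eqref{I} follows from \eqref{bdg}, convexity and \eqref{jensen}.

The next proposition shows that, in the $j$th term of $\bB_i$, the field
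$\mathbf w$ may be replaced by a deterministic one involving only scales
comparable to $R_j$. Define $\theta_j(y)\in V^*$ and the exponent $\vartheta$ by
\[
\theta_j(y)(\chi)=U_{[\tau R_j,R_j/\tau]}\chi(y),\qquad
\vartheta=\tfrac12\min(\beta,d-\beta).
\]

\begin{proposition}\label{red}
For $i=1,2$, $p\ge2$ and $0<\tau\le1$,
\[
\Big\|\bB_i-\sum_j\ell_j\otimes\bI_i[\psi_j,\eta\theta_j]\Big\|_p
\le\Big(C\tau^\vartheta+C_\tau\big(\sqrt\Lambda+R_*^{-1/2}\big)\Big)\sqrt\Theta .
\]
\end{proposition}

\begin{proof}
Fix $j,s,y$, and put $r=\tau R_j$ and $\tilde\chi=p_{t-s}*\chi$. The value of
$\mathbf w(s,y)-\eta(s)\theta_j(y)$ at $\chi$ is
\begin{multline*}
U_{<r}(\tilde\chi\sigma_s)(y)+U_{>r}(\tilde\chi\bar\sigma_s)(y)
+\eta(s)\,U_{>R_j/\tau}\tilde\chi(y)\\
+\eta(s)\,(p_{t-s}*\theta_j-\theta_j)(y)(\chi).
\end{multline*}
We bound these four forms in $L^p(\Omega;V^*)$. By Lemma \ref{geom}(a), every
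$a\in V^*$ satisfies $|a|^2\le C\sum_ka(\psi_k)^2$. Hence, by Minkowski's
inequality, the first form has norm at most $Cp_{t-s}*q_j^\tau(y)$. If $k_r$
denotes the kernel of $U_{>r}$, then \eqref{poinc} and \eqref{schur} bound the
squared norm of the second by
\[
C\sum_k\eps_k\int(p_{t-s}*\psi_k)(z)\,k_r(y-z)^2\,dz\le Cr^{-\beta}\Lambda .
\]
By \eqref{far}, the third has norm at most $C\tau^{\beta/2}\eps_j$ and the
fourth at most $C_\tau\eps_jR_j^{-1/2}$. These bounds hold for every $p$. It
remains to apply \eqref{bessel}, \eqref{I}, \eqref{jensen} and Lemma
\ref{geom}(b).
\end{proof}

Let $(e_k)$ be a basis of $V$ for which $Y=(G(e_k))_{k\le N}$ has identity
covariance, and let $\nu$ be the law of $Y$. The distances between $\mathbf G$
and $\mathbf Z$ equal those between $\nu$ and $\gamma$. We identify forms on
$V$ with their coordinates in this basis. By Lemma \ref{var}, this changes
their norms by bounded factors. For $a\in\R^N$, write
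$Y_a=a\cdot Y=\delta(v_a)$, where $v_a=\sum a_kv_{e_k}$. Then
\begin{equation}\label{DYv}
\langle DY,v_a\rangle_\HH=a+ma .
\end{equation}
Call a map \emph{tame} if it is smooth and all its derivatives grow at most
polynomially. By duality, every tame $\Phi:\R^N\to\R^N$ satisfies
\begin{equation}\label{id}
\E\big[Y\cdot\Phi(Y)-\dv\Phi(Y)\big]=\E\langle m,\nabla\Phi(Y)\rangle,
\qquad(\nabla\Phi)_{ik}=\partial_i\Phi_k .
\end{equation}
For $\tau=1$ we have $\theta_j=0$. So Proposition \ref{red} and \eqref{mB} give
\begin{equation}\label{mp}
\|m\|_p\le C\sqrt\Theta\qquad\text{for every }p\ge2 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm1}]
By martingale convergence, the Hellinger distance for a countable family is the
supremum of the distances for its finite subfamilies. So assume that the family
is finite, and take $\Theta_0=1$. If $\Theta>R_0^{-\beta}$, the bound follows
from $\Hel\le\sqrt2$. Otherwise $\Theta\le1$ and $R_*\ge R_0$, and the bound
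follows from \eqref{id}, \eqref{mp} and Proposition \ref{stein}.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{sec4}

The form $\cT$ is the symmetrization of
$\cS(\psi,\chi,\chi')=\int\psi\,U\chi\,U\chi'=\cE(\psi U\chi,\chi')$. If $g$ is
a $V^*$-valued function, Bessel's inequality in $\chi'$ gives
\begin{equation}\label{bil}
\big|(\chi,\chi')\mapsto\cE\big(\psi_j\,g(\cdot)(\chi),\chi'\big)\big|^2
\le\cE(\psi_j|g|).
\end{equation}
Also, by Lemma \ref{geom}(a) and \eqref{far},
\begin{equation}\label{Utheta}
\big|\chi\mapsto U\chi(y)-\theta_j(y)(\chi)\big|
\le C\big(q_j^\tau(y)+\tau^{\beta/2}\eps_j\big).
\end{equation}

\begin{proof}[\bf Proof of (i)]
This part puts no restriction on $\Theta$ or $R_*$. From \eqref{bil},
\eqref{Utheta} with $\tau=1$, and Lemma \ref{geom}, we get
\begin{equation}\label{Sup}
|\cT|^2\le|\cS|^2\le C\sum_j|\cS(\psi_j,\cdot,\cdot)|^2\le C\Theta .
\end{equation}

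For the lower bound, fix $n\ge8K$. Select an index $i$ of smallest radius,
remove all $j$ with $|x_j-x_i|<nR_j$, and repeat with the remaining indices. By
a volume comparison, one step removes at most $(2n+2)^d$ indices with
$2^lR_i\le R_j<2^{l+1}R_i$. So the selected subfamily has
$\Theta'\ge cn^{-d}\Theta$. Its balls $B(x_j,nR_j/2)$ are pairwise disjoint.
Restricting to a subspace can only decrease $|\cT|$, so we now work with this
subfamily.

A ball of radius $\rho<nR_j/8$ that meets $A_j$ lies in $B(x_j,nR_j/2)$, and so
meets no other selected set. Therefore \eqref{balls} gives
\[
\cE\Big(\sum_ja_j\psi_j\Big)\ge\sum_ja_j^2\int\psi_j\,U_{<nR_j/8}\psi_j
\ge\sum_ja_j^2\big(\cE(\psi_j)-Cn^{-\beta}\big).
\]
Since $c\le\cE(\psi_j)\le C$, the Gram matrix of the unit vectors
$f_j=\psi_j/\cE(\psi_j)^{1/2}$ is at least $1-Cn^{-\beta}$. Their Gram--Schmidt
orthonormalization $(f_j')$ thus satisfies
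$\cE(f_j',f_j)\ge1-Cn^{-\beta}$, that is, $\cE(f_j'-f_j)\le Cn^{-\beta}$. Hence
\[
|\cS(f_j',f_j',f_j')-\cS(f_j,f_j,f_j)|
\le Cn^{-\beta/2}\big(|\cS(\cdot,f_j',f_j')|+|\cS(f_j,\cdot,\cdot)|\big).
\]
By \eqref{Sup}, the squares of the right side sum to at most
$Cn^{-\beta}\Theta'$. On the other hand,
$\int\psi_j(U\psi_j)^2\ge\cE(\psi_j)^2/\|\psi_j\|_{L^1}\ge c\,\eps_j$.
Consequently
\[
|\cT|\ge\Big(\sum_j\cS(f_j',f_j',f_j')^2\Big)^{1/2}
\ge(c-Cn^{-\beta/2})\sqrt{\Theta'} ,
\]
and it suffices to fix $n$ large.
\end{proof}

We return to the convention of Section \ref{sec3} and show that $m$ is close to
the first chaos. Partition each $A_j$ into at most $C_\tau$ nonempty Borel
cells $A_\alpha$ of diameter at most $\tau^5R_j$, and pick
$y_\alpha\in A_\alpha$. For a cell of $A_j$, put
\[
\psi_\alpha=\psi_j\one_{A_\alpha},\qquad\ell_\alpha=\ell_j,\qquad
\eps_\alpha=\eps_j,\qquad\theta_\alpha=\theta_j(y_\alpha)/\eps_j .
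\]
By \eqref{far}, for $x\in A_\alpha$ and $z\in\R^d$,
\begin{equation}\label{cell}
|\theta_j(z)-\eps_\alpha\theta_\alpha|
\le\eps_j\big(C\tau+C_\tau R_j^{-1/2}|z-x|^{1/2}\big).
\end{equation}
On $[0,t]$, define the bounded functions
\[
\eta_1(r)=\int_r^t\mu(r,s)\eta(s)\,ds,\qquad
\eta_2(s)=\int_0^s\eta(r)\mu(r,s)\,dr .
\]
Note that $\int_0^t\eta\eta_1=\int_0^t\eta\eta_2=\kappa$.

\begin{proposition}\label{chaos}
The families $(\ell_\alpha)$ and $(\theta_\alpha)$ are Bessel with constant
$C_\tau$. For $i=1,2$ and $p\ge2$,
\[
\Big\|\bB_i-\sum_\alpha\eps_\alpha W(\eta_i\otimes\psi_\alpha)\,
\ell_\alpha\otimes\theta_\alpha\Big\|_p
\le\big(C\tau^\vartheta+o(1)\big)\sqrt\Theta .
\]
\end{proposition}

\begin{proof}
For $(\ell_\alpha)$, use Lemma \ref{geom}(a). By the Cauchy--Schwarz
inequality, $\theta_\alpha(\chi)^2$ is at most $C_\tau$ times the part of the
integral \eqref{balls} for $\chi$ where $\tau R_j\le\rho\le R_j/\tau$ and
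$|x-y_\alpha|<\rho$. A point $(x,\rho)$ lies in at most $C_\tau$ of these
regions, because the balls $B(x_j,R_j)$ are disjoint. So $(\theta_\alpha)$ is
Bessel.

We start from Proposition \ref{red}. Summing over the cells of $A_j$, we have
\[
\bI_i[\psi_j,\eta\theta_j]
-\sum_\alpha\eps_\alpha\bI_i[\psi_\alpha,\eta]\,\theta_\alpha
=\sum_\alpha\bI_i\big[\psi_\alpha,\eta(\theta_j-\eps_\alpha\theta_\alpha)\big].
\]
Write the right side as a single stochastic integral. By \eqref{Du} and
\eqref{cell}, the $L^p$ norm of its integrand is bounded, at each time, by the
convolution of $\psi_j$ with a nonnegative kernel of mass at most
$\eps_j(C\tau+C_\tau R_j^{-1/2})$. By \eqref{bdg}, the integral has $L^p$ norm
at most $\eps_j(C\tau+o(1))$.

In view of \eqref{bessel}, it remains to prove that
\begin{equation}\label{scalar}
\sup_{f\in\mathcal C_R}\big\|\bI_i[f,\eta]-W(\eta_i\otimes f)\big\|_p\to0
\qquad\text{as }R\to\infty .
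\end{equation}
All moments are bounded, by \eqref{bdg}, so we may take $p=2$. The integrand of
$\bI_2[f,\eta]$ at $(s,y)$ is $(p_{t-s}*f)(y)\,T_y\zeta_s$, where
\[
\zeta_s=\int_0^s\!\!\int\eta(r)D_{r,z}\sigma_s(0)\,dz\,dr,\qquad
\E\zeta_s=\eta_2(s),\qquad\|\zeta_s\|_2\le C .
\]
The integrand of $\bI_1[f,\eta]$ at $(r,z)$ is
\[
\int_r^t\!\!\int\eta(s)\,(p_{t-s}*f)(z+x)\,T_z\zeta_{r,s,x}\,dx\,ds,\qquad
\zeta_{r,s,x}=\E[D_{r,0}\sigma_s(x)|\mathcal F_r].
\]
Here $\|\zeta_{r,s,x}\|_2\le Cp_{s-r}(x)$ and
$\int\E\zeta_{r,s,x}\,dx=\mu(r,s)$. In both cases, \eqref{scalar} follows from
the isometry, Minkowski's inequality, Lemma \ref{mix} and dominated
convergence.
\end{proof}

The next lemma transfers estimates on polynomials from $\gamma$ to $\nu$.

\begin{lemma}\label{poly}
For all $n$ and $p$ there is a constant $C$ such that
$\|P(Y)\|_p\le C\|P\|_{L^2(\gamma)}$ for every polynomial $P$ on $\R^N$ of
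degree at most $n$ with values in a Euclidean space.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Let
$\cL=\Delta-y\cdot\nabla$. By the Hermite decomposition we may assume that
$\cL P=-nP$, and also that $p\ge4$ is even. Then \eqref{id} with
$\Phi=\nabla|P|^p$ gives
\[
n\,\E|P|^p\le(p-1)\,\E\big[|P|^{p-2}|\nabla P|^2(1+|m|)\big]
+\E\big[|P|^{p-1}|\nabla^2P|\,|m|\big],
\]
with all polynomials evaluated at $Y$. By H\"older's inequality and \eqref{mp},
$\|P(Y)\|_p\le C\|\nabla P(Y)\|_{2p}+C\|\nabla^2P(Y)\|_{2p}$. Both derivatives
have lower degree and $L^2(\gamma)$ norm at most $n\|P\|_{L^2(\gamma)}$.
\end{proof}

We introduce the third cumulant tensor of $Y$ and the associated Hermite
polynomial:
\[
\cK_{ikl}=\E[Y_iY_kY_l],\qquad
H(y)=\frac16\sum_{i,k,l}\cK_{ikl}\big(y_iy_ky_l-3\delta_{il}y_k\big),\qquad
\hat\lambda^2=\frac16|\cK|^2 .
\]
Then $\cL H=-3H$ and $\int H^2d\gamma=\int H\,d\nu=\hat\lambda^2$. By
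\eqref{id},
\begin{equation}\label{K}
\cK_{ikl}=\E[m_{ik}Y_l]+\E[m_{lk}Y_i].
\end{equation}
Since the $Y_l$ are orthonormal, every random tensor $\Xi$ satisfies
\begin{equation}\label{proj}
\big|\E[\Xi\otimes Y]\big|\le\|\Xi\|_2 .
\end{equation}
In particular $\hat\lambda\le C\sqrt\Theta$.

\begin{lemma}\label{cum}
We have $\hat\lambda=\lambda+o(1)\sqrt\Theta$.
\end{lemma}

\begin{proof}
By \eqref{shift} and \eqref{class}, uniformly in $\alpha$ and $\chi\in V$,
\[
\E\big[W(\eta_i\otimes\psi_\alpha)G(\chi)\big]
=\int_0^t\eta_i(s)\eta(s)\,\cE(p_{t-s}*\psi_\alpha,\chi)\,ds
=\kappa\,\cE(\psi_\alpha,\chi)+o(1)\cE(\chi)^{1/2}.
\]
By Proposition \ref{chaos}, \eqref{proj} and \eqref{bessel}, the trilinear form
$\E[\bB_i\otimes G]$ is therefore within $(C\tau^\vartheta+o(1))\sqrt\Theta$ of
\[
\kappa\sum_\alpha\eps_\alpha\,\ell_\alpha\otimes\theta_\alpha\otimes
\cE(\psi_\alpha,\cdot).
\]
By \eqref{bil}, \eqref{Utheta}, \eqref{cell} with $z=x$, and Lemma \ref{geom},
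this form is within $C\tau^\vartheta\sqrt\Theta$ of $\kappa\cS$. As $\tau$ is
arbitrary, $|\E[\bB_i\otimes G]-\kappa\cS|=o(1)\sqrt\Theta$. By \eqref{K} and
\eqref{mB}, $\cK$ is the symmetrization of $2\E[(2\bB_1+\bB_2)\otimes G]$. So
$|\cK-6\kappa\cT|=o(1)\sqrt\Theta$. By Lemma \ref{var}, passing from $\cE$ to
the basis $(e_k)$ multiplies the norm of a trilinear form by $h^{-3/2}+o(1)$.
The claim follows from \eqref{lambda}.
\end{proof}

\begin{proof}[\bf Proof of (ii)]
Passing to a subfamily can only decrease the distance. If $R_*\ge1$, there is a
finite subfamily with $\frac12\min(1,\Theta)\le\Theta'\le2$. So we may assume
that the family is finite and $\Theta\le2$. For $R_*$ large, part (i) and Lemma
\ref{cum} give $\hat\lambda^2\ge c\,\Theta$. For $L>0$, the Cauchy--Schwarz
inequality, Theorem \ref{thm1} and Lemma \ref{poly} with $p=4$ yield
\begin{align*}
\hat\lambda^2=\int H\,d(\nu-\gamma)
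&\le2L\,\TV(\nu,\gamma)
+\Hel(\nu,\gamma)\Big(2\int_{\{|H|>L\}}H^2\,d(\nu+\gamma)\Big)^{1/2}\\
&\le2L\,\TV(\nu,\gamma)+C\sqrt\Theta\,\hat\lambda^2/L .
\end{align*}
The choice $L=2C\sqrt\Theta$ gives
$\TV(\nu,\gamma)\ge c\hat\lambda^2/\sqrt\Theta\ge c\sqrt\Theta$.
\end{proof}

We now fix a sequence of families with $\Theta\le\Theta_0$ and
$R_*^\beta\Theta\to\infty$. The key step towards (iii) is that $Y$ almost
satisfies the integration by parts formula of the measure $e^H\gamma$.

\begin{proposition}\label{key}
Along this sequence,
\begin{equation}\label{grad}
\big\||\nabla H|^2-3\hat\lambda^2\big\|_{L^2(\gamma)}=o(\Theta).
\end{equation}
Moreover, there are random $M$ and $Q$ with $\|M\|_4+\|Q\|_4=o(\sqrt\Theta)$
such that, for all tame $\Phi$,
\begin{equation}\label{id2}
\E\big[(Y-\nabla H(Y))\cdot\Phi(Y)-\dv\Phi(Y)\big]
=\E\big[\langle M,\nabla\Phi(Y)\rangle+Q\cdot\Phi(Y)\big].
\end{equation}
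\end{proposition}

\begin{proof}
\emph{Step 1.} List each cell three times, once for each term of \eqref{mB}. By
Proposition \ref{chaos},
\begin{equation}\label{struct}
m=\sum_\alpha\eps_\alpha W(g_\alpha)\,a_\alpha\otimes b_\alpha+m',\qquad
\|m'\|_p\le(C\tau^\vartheta+o(1))\sqrt\Theta .
\end{equation}
Here $(a_\alpha)$ and $(b_\alpha)$ are Bessel with constant $C_\tau$, we have
$\sum\eps_\alpha^2\le C_\tau\Theta$, and $|g_\alpha(s,\cdot)|\le C\psi_j$ for a
cell of $A_j$. Apply the sum in \eqref{struct} to a unit vector $c$. The
squared $L^p$ norm of the result is at most
$C_\tau\sum\eps_\alpha^2(b_\alpha\cdot c)^2\le C_\tau R_*^{-\beta}=o(\Theta)$.
Since $\tau$ is arbitrary,
\begin{equation}\label{op}
\sup_{|c|\le1}\|mc\|_p=o(\sqrt\Theta).
\end{equation}
View $\cK$ as an $N^2\times N$ matrix $A$. By \eqref{K}, \eqref{proj} and
\eqref{op}, its operator norm is $o(\sqrt\Theta)$. The two nontrivial
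contractions of $\cK$ with itself therefore have norm
$|AA^\top|=|A^\top A|=o(\Theta)$. By the product formula (see
\cite[Lemma 5.2.4]{NP}), the left side of \eqref{grad} is at most an absolute
constant times this norm.

\smallskip
\emph{Step 2.} Fix $\alpha$, associated with $A_j$, and drop it from the
notation. Put $c=\E[W(g)Y]=\E\langle DY,g\rangle_\HH$. By \eqref{proj},
$|c|\le C$. The Clark--Ocone formula and \eqref{DG} give
\[
\langle v_{\psi_k},g\rangle_\HH-\E\langle v_{\psi_k},g\rangle_\HH
=\bI_1[\psi_k,Ug],\qquad
\langle DG(\psi_k)-v_{\psi_k},g\rangle_\HH=\bI_2[\psi_k,Ug].
\]
By \eqref{I} and \eqref{schur}, the squared $L^p$ norms of these variables,
summed over $k$, are at most
\[
C\sup_x\sum_k\eps_k\eps_j\int\psi_k\,U\psi_j(\cdot+x)
\le C\eps_j\|\psi_j\|_{L^1}\Lambda\le C\Lambda .
\]
Hence, uniformly in $\alpha$,
\begin{equation}\label{Dg}
\|\langle DY,g\rangle_\HH-c\|_p+\|\langle DY_a-v_a,g\rangle_\HH\|_p=o(1).
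\end{equation}

Let $F$ be a tame function, evaluated at $Y$. Using \eqref{DYv}, we integrate
by parts with respect to $Y_a=\delta(v_a)$, $W(g)=\delta(g)$ and
$Y_c=\delta(v_c)$ in turn:
\begin{align*}
\E[Y_aW(g)F]&=\E\big[W(g)(a+ma)\cdot\nabla F+\langle g,v_a\rangle_\HH F\big],\\
\E[Y_aW(g)F]&=\E\big[Y_a\langle DY,g\rangle_\HH\cdot\nabla F
+\langle DY_a,g\rangle_\HH F\big],\\
\E[Y_aY_cF]&=\E\big[Y_a(c+mc)\cdot\nabla F+a\cdot(c+mc)\,F\big].
\end{align*}
Combining the three identities, we obtain
\begin{equation}\label{swap}
\E[W(g)\,a\cdot\nabla F]
=\E[(Y_aY_c-a\cdot c)F]+\E[\zeta\cdot\nabla F+\zeta'F],
\end{equation}
where
\[
\zeta=Y_a\big(\langle DY,g\rangle_\HH-c-mc\big)-W(g)\,ma,\qquad
\zeta'=\langle DY_a-v_a,g\rangle_\HH-a\cdot mc .
\]
By \eqref{op}, \eqref{Dg} and Lemma \ref{poly},
$\|\zeta\|_4+\|\zeta'\|_4=o(1)$ uniformly in $\alpha$.

\smallskip
\emph{Step 3.} Insert \eqref{struct} into \eqref{id}, and apply \eqref{swap}
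with $F=b_\alpha\cdot\Phi$. This gives \eqref{id2} with
\[
M=m'+\sum_\alpha\eps_\alpha\,\zeta_\alpha\otimes b_\alpha,\qquad
Q=P(Y)-\nabla H(Y)+\sum_\alpha\eps_\alpha\zeta'_\alpha b_\alpha,
\]
where $P_k(y)=\sum_{i,l}\E[(m-m')_{ik}Y_l]\,(y_iy_l-\delta_{il})$. By
\eqref{bessel}, both sums over $\alpha$ are $o(\sqrt\Theta)$ in $L^4$. By
\eqref{K},
\[
\partial_kH(y)=\sum_{i,l}\E[m_{ik}Y_l]\,(y_iy_l-\delta_{il}).
\]
So Lemma \ref{poly} and \eqref{proj} give
$\|P(Y)-\nabla H(Y)\|_4\le C\|m'\|_2$. Altogether,
$\|M\|_4+\|Q\|_4\le(C\tau^\vartheta+o(1))\sqrt\Theta$. It remains to let
$\tau\to0$ slowly enough along the sequence.
\end{proof}

\begin{proof}[\bf Proof of (iii)]
Suppose first that $\Theta$ is bounded. Fix $L\ge1$ and a smooth function
$\xi$, with $\xi'$ compactly supported, such that $\xi(x)=x$ on $[-L,L]$,
$0\le\xi'\le1$ and $|\xi|\le L+1$. Let $z=\E e^{-\xi(H(Y))}$, and apply
\eqref{id2} to $e^{-\xi(H)}\nabla f$. We find that, under the probability
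$z^{-1}e^{-\xi(H(Y))}\,d\mathbb P$, the vector $Y$ satisfies the hypothesis of
Proposition \ref{stein} with the matrix $M$ and the vector
\[
Q+(1-\xi'(H))\nabla H-\xi'(H)M^\top\nabla H .
\]
The density of this probability lies between $e^{-2L-2}$ and $e^{2L+2}$, and
$\|\nabla H(Y)\|_4\le C\sqrt\Theta$ by Lemma \ref{poly}. Proposition
\ref{stein} compares $z^{-1}e^{-\xi(H)}\nu$ with $\gamma$. Multiplying both
measures by $ze^{\xi(H)}$, we get
\begin{equation}\label{tilt}
\big|\nu-ze^{\xi(H)}\gamma\big|(\R^N)
\le Ce^{3L}\Big(\mathbb P(|H(Y)|>L)^{1/4}+o(1)\Big)\sqrt\Theta .
\end{equation}

By Lemma \ref{cum}, it is enough to prove \eqref{profile} with $\hat\lambda$ in
place of $\lambda$. Passing to subsequences, we may assume that $\Theta$
converges and that $\hat\lambda/\sqrt\Theta\to l$. For $\phi\in C_b^\infty$ we
have $3\int H\phi(H)\,d\gamma=\int\phi'(H)|\nabla H|^2d\gamma$. By \eqref{grad}
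and Stein's characterization of the normal law, it follows that
\begin{equation}\label{clt}
H/\sqrt\Theta\Rightarrow N(0,l^2)\qquad\text{under }\gamma .
\end{equation}

\emph{Case 1: $\Theta\to0$.} Take $L=1$. Since $\|H(Y)\|_2\le C\sqrt\Theta$,
the right side of \eqref{tilt} is $o(\sqrt\Theta)$. Also
$|e^{\xi(H)}-1-H|\le CH^2$. Comparing total masses gives
$z=1+o(\sqrt\Theta)$. By \eqref{clt} and uniform integrability,
\[
\TV(\nu,\gamma)=\frac12\int|H|\,d\gamma+o(\sqrt\Theta)
=\frac{\hat\lambda}{\sqrt{2\pi}}+o(\sqrt\Theta)
=\erf(\hat\lambda/\sqrt8)+o(\sqrt\Theta).
\]

\emph{Case 2: $\Theta$ has a positive limit.} Let
$\lambda_0=\lim\hat\lambda$ and $Z\sim N(0,1)$. Take $\Phi=\phi(H)\nabla H$ in
\eqref{id2}. By Lemma \ref{poly} and \eqref{grad},
\[
\E\big[(H(Y)-\lambda_0^2)\,\phi(H(Y))-\lambda_0^2\,\phi'(H(Y))\big]\to0 .
\]
As $H(Y)$ is bounded in $L^2$, it converges in law to
$\lambda_0^2+\lambda_0Z$. So the upper limit of the right side of \eqref{tilt}
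is at most $Ce^{3L-cL^2}$. Moreover
$z\to z_L=\E e^{-\xi(\lambda_0^2+\lambda_0Z)}$, and \eqref{clt} gives
\[
\int\big|ze^{\xi(H)}-1\big|\,d\gamma\to\E\big|z_Le^{\xi(\lambda_0Z)}-1\big| .
\]
Now let $L\to\infty$. Since $|\xi(x)|\le|x|$, dominated convergence gives
$z_L\to e^{-\lambda_0^2/2}$ and
\[
\lim\TV(\nu,\gamma)=\tfrac12\,\E\big|e^{\lambda_0Z-\lambda_0^2/2}-1\big|
=\erf(\lambda_0/\sqrt8).
\]
This proves \eqref{profile}.

Finally, let $\kappa\ne0$. By part (i), $\lambda\ge c\sqrt\Theta$ for all
finite families. So \eqref{profile} gives the asserted equivalence along
subsequences on which $\Theta$ is bounded. If $\Theta\to\infty$, fix $n\geq1$
and apply \eqref{profile} to subfamilies with $n\le\Theta'\le n+1$. We get
$\liminf\TV(\mathbf G,\mathbf Z)\ge\erf(c\sqrt n)$, with $c$ independent of
$n$. Hence the distance tends to $1$, and so does $\erf(\lambda/\sqrt8)$.
\end{proof}

\section{Proof of Proposition \ref{stein}}\label{sec5}

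In this section all constants are absolute. Put $S=\|M\|_2+\|Q\|_2$. With
probability $1/2$, independently of everything else, replace $(Y,M,Q)$ by
$(Z,0,0)$ with $Z\sim\gamma$, and call the result $(X_0,M,Q)$. This preserves
the hypothesis and does not increase the norms of $M$ and $Q$. Let $(X_s)$ be
the Ornstein--Uhlenbeck process with generator $\cL$ and semigroup $P_s$,
started at $X_0$ and driven by an independent Brownian motion. The density
$\rho_s$ of $X_s$ with respect to $\gamma$ is at least $1/2$. Set
\[
l_s=\log\rho_s,\qquad g_s=-1/\rho_s,\qquad
J(s)=\int|\nabla l_s|^2d\gamma,\qquad\mathcal D=\int_0^\infty J(s)\,ds .
\]
The spatial derivatives of $l_s(x)$ are polynomials in $x$ and in the
conditional moments of $X_0$ given $X_s=x$. These moments grow at most
polynomially in $x$, locally uniformly in $s>0$. This justifies the
computations below.

\smallskip
\emph{Step 1.} We have $\partial_sl_s=\cL l_s+|\nabla l_s|^2$ and
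$-\log2\le\int l_s\,d\gamma\le0$. As $s\to\infty$, $\rho_s\to1$ pointwise, so
$\int l_s\,d\gamma\to0$ by Fatou's lemma. Therefore
\begin{equation}\label{ent}
\int(\sqrt{\rho_s}-1)^2d\gamma\le-\int l_s\,d\gamma\le\mathcal D\le\log2 .
\end{equation}
Since $\rho_s\cL g_s=\cL l_s-|\nabla l_s|^2$, we have
$J(s)=-\E[\cL P_sg_s(X_0)]$. The hypothesis, applied to
$P_sg_s\in C_b^\infty$, gives
\begin{equation}\label{J}
J(s)=e^{-s}\,\E[Q\cdot\nabla g_s(X_s)]
+e^{-2s}\,\E\langle M,\nabla^2g_s(X_s)\rangle .
\end{equation}
Note that $\|\nabla g_s(X_s)\|_2^2\le2J(s)$.

Let $\mathcal G_s=\sigma(X_r:r\ge s)$. Then
$M_s=\E[M|\mathcal G_s]=\E[M|X_s]$ is a reverse martingale. Its increments
$\Delta(s)=\|M_s-M_{2s}\|_2$ satisfy
$\Delta(s)^2=\|M_s\|_2^2-\|M_{2s}\|_2^2$, so that
\begin{equation}\label{Delta}
\Delta(s)\le S,\qquad\int_0^\infty\Delta(s)^2\,\frac{ds}s\le S^2\log2 .
\end{equation}
By reversibility, for $r>s$,
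\begin{equation}\label{rev}
\E\big[(f/\rho_s)(X_s)\,\big|\,\mathcal G_r\big]=(P_{r-s}f/\rho_r)(X_r).
\end{equation}
If $X$ is Gaussian with covariance $b\,{\rm Id}$, integration by parts and
Bessel's inequality give
\begin{equation}\label{gb}
\big|\E\nabla\Phi(X)\big|^2\le b^{-1}\,\E|\Phi(X)|^2 .
\end{equation}
We write $\E\langle M,\nabla^2g_s(X_s)\rangle=\mathbf T_1+\mathbf T_2-\mathbf T_3$,
where
\begin{gather*}
\mathbf T_1=\E\langle M_{s/2}-M_{2s},\nabla^2g_s(X_s)\rangle,\qquad
\mathbf T_2=\E\Big\langle M_{2s},\frac{\nabla^2l_s}{\rho_s}(X_s)\Big\rangle,\\
\mathbf T_3=\E\Big\langle M_{2s},
\frac{\nabla l_s\otimes\nabla l_s}{\rho_s}(X_s)\Big\rangle .
\end{gather*}

\emph{Step 2: estimation of $\mathbf T_1$ and $\mathbf T_2$.} Given
$(X_{s/2},X_{2s})$, the vector $X_s$ is Gaussian with covariance
$b\,{\rm Id}$, where $b^{-1}=(1-e^{-s})^{-1}+(e^{2s}-1)^{-1}\le1+2/s$. By
\eqref{gb},
\[
|\mathbf T_1|\le C(1+s^{-1/2})\big(\Delta(s/2)+\Delta(s)\big)\sqrt{J(s)} .
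\]
For $r\ge2s$, \eqref{rev}, \eqref{gb} and $\rho_r\ge1/2$ give
\[
\Big\|\E\Big[\frac{\nabla^2l_s}{\rho_s}(X_s)\Big|\mathcal G_r\Big]\Big\|_2^2
=\int\frac{|P_{r-s}\nabla^2l_s|^2}{\rho_r}\,d\gamma\le2(1+r^{-1})J(s).
\]
Let $n\ge1$ be the least integer with $2^ns\ge1$. In $\mathbf T_2$, write
$M_{2s}=M_{2^ns}+\sum_{k=1}^{n-1}(M_{2^ks}-M_{2^{k+1}s})$, and use the last
bound with $r=2^ns$ and $r=2^ks$. Together with the bound on $\mathbf T_1$,
this yields
\[
|\mathbf T_1|+|\mathbf T_2|
\le C\sqrt{J(s)}\,\Big(S+\sum_{k\ge-1}\frac{\Delta(2^ks)}{\sqrt{2^ks}}\Big).
\]
By \eqref{Delta}, the $k$th summand has $L^2(ds)$ norm at most $2^{-k/2}S$.
Hence
$\int_0^\infty e^{-2s}(|\mathbf T_1|+|\mathbf T_2|)\,ds\le CS\sqrt{\mathcal D}$.

\smallskip
\emph{Step 3: estimation of $\mathbf T_3$.} Let
$q_s=(|\nabla l_s|^2/\rho_s)(X_s)$, so that $\E q_s=J(s)$. By \eqref{rev} and
the equation for $l_s$, for $0<a<r$,
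\[
\E\Big[\int_a^rq_s\,ds\,\Big|\,\mathcal G_r\Big]
=\frac{l_r-P_{r-a}l_a}{\rho_r}(X_r)\le\frac{\log(2\rho_r)}{\rho_r}(X_r)\le1 .
\]
It follows that
\[
\E\Big(\int_0^\infty q_s\,ds\Big)^2
=2\int_0^\infty\E\Big[q_r\int_0^rq_s\,ds\Big]dr\le2\mathcal D .
\]
By Doob's inequality,
$\int_0^\infty|\mathbf T_3|\,ds\le\E[\sup_r|M_r|\int_0^\infty q_s\,ds]
\le CS\sqrt{\mathcal D}$.

\smallskip
\emph{Step 4.} Integrating \eqref{J} now gives
$\mathcal D\le CS\sqrt{\mathcal D}$. Since $\mathcal D<\infty$, we get
$\mathcal D\le CS^2$. The law at time $s$ of the Ornstein--Uhlenbeck process
started at $Y$ has density $2\rho_s-1$, and
$|\sqrt{2\rho-1}-1|\le4|\sqrt\rho-1|$ for $\rho\ge1/2$. By \eqref{ent}, this
law is within Hellinger distance $CS$ of $\gamma$. We let $s\to0$ and use the
lower semicontinuity of $\Hel$ under weak convergence. \qed

\begin{thebibliography}{99}

\bibitem{CCL} H. Chen, Y. Chen and Y. Liu: Optimal Sobolev rate for Gaussian
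density approximation of Wiener chaos vectors. arXiv:2609.07066.

\bibitem{CKNP1} L. Chen, D. Khoshnevisan, D. Nualart and F. Pu: Spatial
ergodicity for SPDEs via Poincar\'e-type inequalities.
\emph{Electron. J. Probab.} \textbf{26} (2021), no.~140.

\bibitem{CKNP2} L. Chen, D. Khoshnevisan, D. Nualart and F. Pu: Central limit
theorems for parabolic stochastic partial differential equations.
arXiv:1912.01482.

\bibitem{CKNP3} L. Chen, D. Khoshnevisan, D. Nualart and F. Pu: Central limit
theorems for spatial averages of the stochastic heat equation via
Malliavin--Stein's method. arXiv:2008.02408.

\bibitem{Dalang} R. C. Dalang: Extending the martingale measure stochastic
integral with applications to spatially homogeneous s.p.d.e.'s.
\emph{Electron. J. Probab.} \textbf{4} (1999), no.~6.

\bibitem{FL} C. Fefferman and R. de la Llave: Relativistic stability of
matter I. \emph{Rev. Mat. Iberoamericana} \textbf{2} (1986).

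\bibitem{HMP} R. Herry, D. Malicet and G. Poly: Superconvergence phenomenon in
Wiener chaoses. arXiv:2303.02628.

\bibitem{HNVZ} J. Huang, D. Nualart, L. Viitasaari and G. Zheng: Gaussian
fluctuations for the stochastic heat equation with colored noise.
\emph{Stoch. Partial Differ. Equ. Anal. Comput.} \textbf{8} (2020);
arXiv:1903.02509.

\bibitem{KN} S. Kuzgun and D. Nualart: Convergence of densities of spatial
averages of stochastic heat equation. arXiv:2108.09531.

\bibitem{LNP} M. Ledoux, I. Nourdin and G. Peccati: Stein's method, logarithmic
Sobolev and transport inequalities. \emph{Geom. Funct. Anal.} \textbf{25}
(2015).

\bibitem{NP09} I. Nourdin and G. Peccati: Stein's method and exact
Berry--Esseen asymptotics for functionals of Gaussian fields.
\emph{Ann. Probab.} \textbf{37} (2009).

\bibitem{NP} I. Nourdin and G. Peccati: \emph{Normal Approximations with
Malliavin Calculus}. Cambridge University Press, 2012.

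\bibitem{NPS} I. Nourdin, G. Peccati and Y. Swan: Entropy and the fourth moment
phenomenon. \emph{J. Funct. Anal.} \textbf{266} (2014).

\bibitem{Nualart} D. Nualart: \emph{The Malliavin Calculus and Related Topics},
second edition. Springer, 2006.

\bibitem{NS} D. Nualart and B. Saikia: Gaussian fluctuations of spatial
averages of a system of stochastic heat equations. arXiv:2211.06551.

\bibitem{RR} M. Z. R\'acz and J. Richey: A smooth transition from Wishart to
GOE. \emph{J. Theoret. Probab.} \textbf{32} (2019).

\bibitem{VZ} A. Vidotto and G. Zheng: Functional second-order Gaussian
Poincar\'e inequalities. arXiv:2506.13571.

\bibitem{WY} M. Wang and W. Yuan: Central limit theorems for the stochastic
heat equation driven by Gaussian noise with heat-kernel covariance.
arXiv:2610.04941.

\end{thebibliography}
\end{document}
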